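\documentclass[a4paper]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{rmrk}[dfn]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ecenter}{\mathcal{Z}(\mathcal{E})}
\newcommand{\twoform}{\Omega^2_D(\mathcal{A})}
\newcommand{\id}{{\rm id}}
\newcommand{\ct}{\mathbin{\lrcorner}}
\newenvironment{pf}[1][Proof]{\noindent{\bf #1:} }{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large{\bf Levi-Civita connections on spectral triples from two involutions}}\\
\vspace{0.2in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bhowmick, Goswami and Mukhopadhyay that every pseudo-Riemannian bilinear metric on a tame spectral triple has a unique Levi-Civita connection. The set of connections carries two affine involutions $s$ and $t$, whose fixed points are the torsion-less and the metric compatible connections respectively. We show that the midpoint of $sts\nabla$ and $tst\nabla$ does not depend on the connection $\nabla$. Existence and uniqueness both follow at once, and this midpoint is the Levi-Civita connection.
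\end{abstract}

\section{Introduction}

A pseudo-Riemannian manifold carries exactly one torsion-less connection compatible with its metric. Noncommutative versions of this statement have been sought on two kinds of modules:\\
(a) modules of derivations, as in \cite{Rosenberg};\\
(b) modules of one-forms, as in \cite{FGR} and \cite{BGM}.

In the second setting, Bhowmick, Goswami and Mukhopadhyay proved existence and uniqueness for every pseudo-Riemannian bilinear metric on a \emph{tame} spectral triple (Theorem 4.1 of \cite{BGM}). They also verified tameness for the fuzzy 3-sphere, the quantum Heisenberg manifolds and the Connes-Landi deformations along free toral actions. The purpose of this article is to prove their existence and uniqueness theorem by a simpler method.

The proofs known to us follow two routes. The one in \cite{BGM}, extended in \cite{BGJ}, starts from a torsion-less connection and solves a linear equation for the correction. The relevant operator is inverted with the help of an induced metric on two-tensors, the nondegeneracy of that metric on symmetric tensors, and an isomorphism between two modules of partially symmetric three-tensors. The one of Bhowmick, Goswami and Landi \cite{BGL} derives a Koszul formula on central forms, and then shows that the formula defines a connection with the two required properties. A version for vector fields is in \cite{BGL2}. For Hermitian metrics, Mesland and Rennie \cite{MR} construct connections from a series in two projections on three-tensors; see \cite{FMR} for a comparison of approaches.

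We use two operations on connections instead. The opposite connection $s\nabla$ has the opposite torsion, and the conjugate connection $t\nabla$ is the adjoint of $\nabla$ for the metric. A Levi-Civita connection is a common fixed point of these involutions. Up to additive constants, each of them transposes two arguments of the Christoffel symbol, and $t$ also changes its sign. The braid relation between transpositions then shows that
\[ \tfrac12\,( sts\nabla + tst\nabla ) \]
is independent of $\nabla$, and the theorem is a formal consequence. Thus no operator on three-tensors has to be inverted, no metric on two-tensors is constructed, and no Koszul formula has to be found or verified. The only index ever raised is a single index of a two-tensor. No result of \cite{BGM} is used, and one of its hypotheses is needed only in part.

The ingredients are classical. Conjugate connections are a basic tool of information geometry, where it is well known that the mean of a conjugate pair is the Levi-Civita connection provided both are torsion-less (\cite{AN}, \cite{Nielsen}). The opposite connection is equally standard, and it is studied as a counterpart of the conjugate connection in \cite{Iosifidis}. The braid relation underlies the classical proof as well as Proposition 2.7 of \cite{BGM}, and groups generated by two linear reflections of three-tensors appear in \cite{MR}. Our contribution is the fixed point argument on the connections themselves, together with the formula above. We have not found either in the literature.

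Section \ref{prelim} recalls the set-up of \cite{BGM}. Section \ref{metrics} introduces metrics and the contraction of a two-tensor with a one-form. In Section \ref{main} we construct $s$ and $t$ and prove the theorem. We close by showing that the argument also covers the right linear metrics treated in \cite{BGJ}.

Some conventions will be in force throughout. The algebra $\A$ is a complex unital $*$-algebra, $\otimes$ is the tensor product over $\A$, and all sums are finite. For a bimodule $\E$, we write ${\rm End}_\A(\E)$ for its right $\A$-linear endomorphisms and $\E^*$ for the right $\A$-linear maps $\E \to \A$, with $(a\phi)(e) = a\phi(e)$. The letters $e, f$ denote arbitrary one-forms, while \emph{the letters $\alpha, \beta, \omega, \eta, \theta$ always denote central one-forms}.

\section{Preliminaries} \label{prelim}

\subsection{Forms and connections on a spectral triple}

Let $(\A, \mathcal{H}, D)$ be a spectral triple, $da = \sqrt{-1}\,[D,a]$, and let $\E = \Omega^1_D(\A)$ and $\twoform$ be its bimodules of one-forms and two-forms (\cite{Connes}). We need only the following features of their definition: the product $\wedge : \E \otimes \E \to \twoform$ is a surjective bimodule map, and the differentials $d : \A \to \E$ and $d : \E \to \twoform$ satisfy
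\[ d(ab) = (da)b + a\,db, \qquad d(ea) = (de)a - e \wedge da. \]

\begin{dfn}
A connection is a $\mathbb{C}$-linear map $\nabla : \E \to \E \otimes \E$ with $\nabla(ea) = \nabla(e)a + e \otimes da$. Its torsion is $T_\nabla = \wedge \circ \nabla + d$, and $\nabla$ is torsion-less if $T_\nabla = 0$.
\end{dfn}

The torsion is right $\A$-linear, since the two terms $e \wedge da$ in $T_\nabla(ea)$ cancel. The midpoint of two connections is a connection, and so is the sum of a connection and a right $\A$-linear map.

If $\E$ is finitely generated and projective as a right module, it has a dual basis: there are $e_i \in \E$ and $\phi_i \in \E^*$ with $e = \sum_i e_i \phi_i(e)$ for all $e$. In that case connections exist, one being the Grassmann connection $e \mapsto \sum_i e_i \otimes d(\phi_i(e))$.

\subsection{Centered bimodules and the flip}

Let $\Ecenter = \{ e \in \E : ae = ea \text{ for all } a \in \A \}$ be the set of central one-forms. We assume from now on that the following conditions hold.
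\begin{itemize}
\item[i.] $\E$ is a finitely generated projective right $\A$-module.
\item[ii.] $\E$ is centered, that is, every one-form can be written as $\sum_i \omega_i a_i$ with $\omega_i \in \Ecenter$ and $a_i \in \A$.
\item[iii.] $\E \otimes \E = {\rm Ker}(\wedge) \oplus \F$ for a right $\A$-submodule $\F$.
\item[iv.] The map $\sigma$ which equals $1$ on ${\rm Ker}(\wedge)$ and $-1$ on $\F$ satisfies $\sigma(\omega \otimes \eta) = \eta \otimes \omega$ for all $\omega, \eta \in \Ecenter$.
\end{itemize}
Every tame spectral triple satisfies these conditions. Indeed, i, iii and iv are hypotheses of Theorem 4.1 of \cite{BGM}, where iv is written $\sigma = \sigma^{\rm can}$. The remaining hypothesis there is that the multiplication map $\Ecenter \otimes_{\mathcal{Z}(\A)} \A \to \E$ is bijective, where $\mathcal{Z}(\A)$ is the center of $\A$. Condition ii asks only that it be surjective.

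By ii, the tensors $\omega \otimes \eta a$ span $\E \otimes \E$. As $\sigma$ is right linear, iv gives $\sigma(\omega \otimes \eta a) = \eta \otimes \omega a$. Moving elements of $\A$ past central forms, we see that $\sigma$ is also left linear and that
\begin{equation} \label{flip}
\sigma(e \otimes \omega) = \omega \otimes e, \qquad \sigma(\omega \otimes e) = e \otimes \omega.
\end{equation}

\section{Pseudo-Riemannian metrics and contraction} \label{metrics}

\begin{dfn}[\cite{BGM}]
A pseudo-Riemannian metric is a right $\A$-linear map $g : \E \otimes \E \to \A$ such that $g \circ \sigma = g$ and the map $V_g : \E \to \E^*$, $V_g(e)(f) = g(e \otimes f)$, is bijective. It is called bilinear if it is also left $\A$-linear.
\end{dfn}

Fix a bilinear metric $g$. We write $g(e,f)$ for $g(e \otimes f)$ and $dg(e,f)$ for $d(g(e,f))$. By \eqref{flip} we have $g(\omega, e) = g(e, \omega)$. By ii and the injectivity of $V_g$, a one-form $e$ is therefore determined by the elements $g(\theta, e)$, $\theta \in \Ecenter$.

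The \emph{contraction} of $X \in \E \otimes \E$ with $e \in \E$ is the one-form
\[ X \ct e = (g \otimes \id)(\id \otimes \sigma)(X \otimes e). \]
It is right $\A$-linear in $e$, and \eqref{flip} gives
\begin{equation} \label{rules}
(f \otimes \omega) \ct e = \omega\, g(f,e), \qquad (f \otimes e) \ct \omega = g(f,\omega)\, e, \qquad (Xa) \ct \omega = (X \ct \omega)a.
\end{equation}

\begin{dfn}
A connection $\nabla$ is compatible with $g$ if
\begin{equation} \label{compatible}
\nabla(\omega) \ct \eta + \nabla(\eta) \ct \omega = dg(\omega, \eta) \qquad \text{for all } \omega, \eta \in \Ecenter.
\end{equation}
\end{dfn}

This is the notion used in \cite{BGM}. There the condition reads $\Pi_g(\nabla) = d \circ g$ on $\E \otimes \E$, where by definition
\begin{equation} \label{Pi}
\Pi_g(\nabla)(\omega \otimes \eta a) = \big( \nabla(\omega) \ct \eta + \nabla(\eta) \ct \omega \big) a + g(\omega,\eta)\, da.
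\end{equation}
Since $dg(\omega, \eta a) = dg(\omega,\eta)\,a + g(\omega,\eta)\,da$, that condition is equivalent to \eqref{compatible}.

\begin{lmma} \label{contraction}
\begin{itemize}
\item[1.] The map sending $X$ to $(e \mapsto X \ct e)$ is a bijection from $\E \otimes \E$ onto ${\rm End}_\A(\E)$. In particular, $X$ is determined by its contractions with central forms.
\item[2.] $g(\theta, \sigma(X) \ct \eta) = g(\eta, X \ct \theta)$ for all $X \in \E \otimes \E$ and $\eta, \theta \in \Ecenter$.
\end{itemize}
\end{lmma}

\begin{pf}
The tensors $f \otimes \omega$ span $\E \otimes \E$, so the first rule in \eqref{rules} shows that the map in part 1 is the composite
\[ \E \otimes \E \xrightarrow{\ \sigma\ } \E \otimes \E \xrightarrow{\ \id \otimes V_g\ } \E \otimes \E^* \longrightarrow {\rm End}_\A(\E), \]
where the last arrow is $f \otimes \phi \mapsto f\phi(\cdot)$. The first arrow is an involution. The second is well defined and bijective because $V_g$ is a left linear bijection. The third has the inverse $L \mapsto \sum_i L(e_i) \otimes \phi_i$, for a dual basis $(e_i, \phi_i)$.

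For part 2 we may take $X = \alpha \otimes \beta a$. The two sides are then $g(\theta,\alpha)\,g(\beta,\eta)\,a$ and $g(\eta,\beta)\,g(\alpha,\theta)\,a$. They agree, because the bimodule map $g$ sends the central tensor $\theta \otimes \alpha$ to a central element of $\A$.
\end{pf}

\section{Levi-Civita connections} \label{main}

This section is devoted to the following theorem, which contains Theorem 4.1 of \cite{BGM}. The involutions $s$ and $t$ are defined in the next two subsections.

\begin{thm} \label{maintheorem}
Let $(\A, \mathcal{H}, D)$ be a spectral triple satisfying conditions i--iv, and let $g$ be a pseudo-Riemannian bilinear metric on $\E$. Then exactly one connection $\nabla^g$ on $\E$ is torsion-less and compatible with $g$. For every connection $\nabla$,
\[ \nabla^g = \tfrac12\,( sts\nabla + tst\nabla ). \]
\end{thm}

\subsection{The opposite connection}

By iii, the restriction $Q : \F \to \twoform$ of $\wedge$ is a right linear bijection.

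\begin{lmma} \label{opposite}
The formula $s\nabla = \nabla - 2Q^{-1}T_\nabla$ defines an involution on the set of connections, whose fixed points are the torsion-less connections. Moreover,
\begin{equation} \label{sformula}
s\nabla = \sigma \circ \nabla - 2Q^{-1} \circ d.
\end{equation}
\end{lmma}

\begin{pf}
As $Q^{-1}T_\nabla$ is right linear, $s\nabla$ is a connection, and it equals $\nabla$ if and only if $T_\nabla = 0$. Its torsion is $T_\nabla - 2T_\nabla = -T_\nabla$, so $s(s\nabla) = \nabla$. Finally, \eqref{sformula} holds because $2Q^{-1} \circ \wedge = 1 - \sigma$, both sides being $0$ on ${\rm Ker}(\wedge)$ and $2$ on $\F$.
\end{pf}

\subsection{The conjugate connection}

\begin{lmma} \label{conjugate}
For each connection $\nabla$ there is a unique connection $t\nabla$ such that
\begin{equation} \label{tformula}
(t\nabla)(\omega) \ct \eta + \nabla(\eta) \ct \omega = dg(\omega,\eta) \qquad \text{for all } \omega, \eta \in \Ecenter.
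\end{equation}
The map $t$ is an involution, whose fixed points are the connections compatible with $g$.
\end{lmma}

\begin{pf}
Fix $\omega$. The map $f \mapsto dg(\omega,f) - \nabla(f) \ct \omega$ is right linear: when $f$ is replaced by $fa$, the Leibniz rules and \eqref{rules} produce the same extra term $g(\omega,f)\,da$ in $dg(\omega,f)$ and in $\nabla(f) \ct \omega$. By Lemma \ref{contraction}, this map is $f \mapsto X_\omega \ct f$ for a unique $X_\omega \in \E \otimes \E$, and \eqref{tformula} says exactly that $(t\nabla)(\omega) = X_\omega$. The Leibniz rule then forces
\begin{equation} \label{extension}
(t\nabla)(e) = \sum_i \big( X_{\omega_i} a_i + \omega_i \otimes da_i \big) \qquad \text{for } e = \sum_i \omega_i a_i.
\end{equation}
The contraction of the right hand side with a central form $\eta$ is
\[ \sum_i \Big( dg(\omega_i,\eta)\,a_i - \big(\nabla(\eta) \ct \omega_i\big) a_i + g(\omega_i,\eta)\,da_i \Big) = dg(e,\eta) - \nabla(\eta) \ct e, \]
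which depends only on $e$ and $\eta$. So by Lemma \ref{contraction}, \eqref{extension} is a well defined linear map. Replacing each $a_i$ by $a_i a$ shows that it is a connection, and taking $e = \omega$ gives \eqref{tformula}.

Equation \eqref{tformula} is symmetric in the two connections, so uniqueness gives $t(t\nabla) = \nabla$. Uniqueness also shows that $t\nabla = \nabla$ is equivalent to \eqref{compatible}.
\end{pf}

\subsection{Existence and uniqueness}

\begin{pf}[Proof of Theorem \ref{maintheorem}]
By Lemmas \ref{opposite} and \ref{conjugate}, we have to show that $s$ and $t$ have exactly one common fixed point. Define the Christoffel symbol of a connection by
\[ \Gamma_\nabla(\omega,\eta,\theta) = g\big(\theta, \nabla(\omega) \ct \eta\big). \]
It determines each $\nabla(\omega) \ct \eta$, hence each $\nabla(\omega)$, hence $\nabla$. From \eqref{sformula} with part 2 of Lemma \ref{contraction}, and from \eqref{tformula}, we get
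\begin{equation} \label{action}
\Gamma_{s\nabla}(\omega,\eta,\theta) \equiv \Gamma_\nabla(\omega,\theta,\eta), \qquad \Gamma_{t\nabla}(\omega,\eta,\theta) \equiv -\Gamma_\nabla(\eta,\omega,\theta),
\end{equation}
where $\equiv$ means equality up to a term that does not depend on $\nabla$. In particular, $s$ and $t$ preserve midpoints. Applying \eqref{action} three times,
\begin{align*}
\Gamma_{sts\nabla}(\omega,\eta,\theta) &\equiv \Gamma_{ts\nabla}(\omega,\theta,\eta) \equiv -\Gamma_{s\nabla}(\theta,\omega,\eta) \equiv -\Gamma_\nabla(\theta,\eta,\omega), \\
\Gamma_{tst\nabla}(\omega,\eta,\theta) &\equiv -\Gamma_{st\nabla}(\eta,\omega,\theta) \equiv -\Gamma_{t\nabla}(\eta,\theta,\omega) \equiv \Gamma_\nabla(\theta,\eta,\omega).
\end{align*}
The right hand sides cancel. Hence the connection $m(\nabla) = \frac12 ( sts\nabla + tst\nabla )$ is the same for all $\nabla$. Connections exist by i, so we may call this common value $\nabla^g$. Since $s^2 = t^2 = \id$,
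\[ s\nabla^g = \tfrac12\,( ts\nabla + stst\nabla ) = m(t\nabla) = \nabla^g, \qquad t\nabla^g = \tfrac12\,( tsts\nabla + st\nabla ) = m(s\nabla) = \nabla^g. \]
Conversely, if $\nabla$ is fixed by $s$ and $t$, then $\nabla = m(\nabla) = \nabla^g$.
\end{pf}

\begin{rmrk}
{\rm The proof used only the properties of $\wedge$ and $d$ recalled in Section \ref{prelim}, so it applies to any differential calculus satisfying i--iv. It also shows that \eqref{Pi} is well defined under these conditions. Indeed, $\nabla - t\nabla$ is right linear, and by \eqref{tformula} the map $e \otimes f \mapsto dg(e,f) + (\nabla - t\nabla)(e) \ct f$ takes the values prescribed in \eqref{Pi}.}
\end{rmrk}

\begin{rmrk}
{\rm The Koszul formula of \cite{BGL} is a by-product. The terms omitted in \eqref{action} are $-C(\omega,\eta,\theta)$ and $B(\omega,\eta,\theta)$ respectively, where
\[ C(\omega,\eta,\theta) = 2g\big(\theta, Q^{-1}(d\omega) \ct \eta\big), \qquad B(\omega,\eta,\theta) = g\big(\theta, dg(\omega,\eta)\big). \]
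Keeping them in the computation gives
\[ 2\Gamma_{\nabla^g}(\omega,\eta,\theta) = B(\omega,\eta,\theta) + B(\omega,\theta,\eta) - B(\eta,\theta,\omega) - C(\omega,\eta,\theta) + C(\eta,\omega,\theta) + C(\theta,\omega,\eta). \]}
\end{rmrk}

\subsection{A remark on right linear metrics}

Bhowmick, Goswami and Joardar \cite{BGJ} extended the theorem to \emph{strongly $\sigma$-compatible} metrics. These are the pseudo-Riemannian metrics, not necessarily bilinear, for which the elements $g(\omega,\eta)$ with $\omega, \eta \in \Ecenter$ commute with one another (see Definition 2.5 of \cite{BJM}). For spectral triples, our proof covers them too.

\begin{ppsn}
Theorem \ref{maintheorem} holds for every strongly $\sigma$-compatible pseudo-Riemannian metric.
\end{ppsn}

\begin{pf}
Left linearity of $g$ was used only in Lemma \ref{contraction}, and in part 2 only to commute two elements of the form $g(\omega,\eta)$. So it suffices to prove part 1 again. By i and ii, finitely many central forms $\omega_i$ generate $\E$. Splitting the resulting surjection $\A^n \to \E$ gives $\phi_i \in \E^*$ with $e = \sum_i \omega_i \phi_i(e)$ for all $e$.

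Given $L \in {\rm End}_\A(\E)$, choose $f_i$ with $V_g(f_i) = \phi_i \circ L$. Then $L(e) = (\sum_i f_i \otimes \omega_i) \ct e$ by \eqref{rules}, which proves surjectivity.

Since $\E$ is closed under the operator adjoint, the maps $\psi_i(e) = \phi_i(e^*)^*$ are defined. They are left linear and satisfy $e = \sum_i \psi_i(e)\,\omega_i^*$. Thus every two-tensor can be written as $X = \sum_i x_i \otimes \omega_i^*$ with $x_i = (\id \otimes \psi_i)(X) \in \E$, and \eqref{rules} gives $g(x_i,\eta) = \psi_i(X \ct \eta)$. If all contractions of $X$ vanish, then every $x_i$ vanishes, and $X = 0$.
\end{pf}

\begin{thebibliography}{99}

\bibitem{AN} S. Amari and H. Nagaoka, \emph{Methods of Information Geometry}, Translations of Mathematical Monographs 191, American Mathematical Society, 2000.

\bibitem{BJM} S. Bhattacharjee, S. Joardar and S. Mukhopadhyay, Levi-Civita connections from toral actions, arXiv:2104.07570.

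\bibitem{BGJ} J. Bhowmick, D. Goswami and S. Joardar, A new look at Levi-Civita connection in noncommutative geometry, arXiv:1606.08142.

\bibitem{BGL} J. Bhowmick, D. Goswami and G. Landi, On the Koszul formula in noncommutative geometry, arXiv:1910.09306.

\bibitem{BGL2} J. Bhowmick, D. Goswami and G. Landi, Levi-Civita connections and vector fields for noncommutative differential calculi, arXiv:2001.01545.

\bibitem{BGM} J. Bhowmick, D. Goswami and S. Mukhopadhyay, Levi-Civita connections for a class of spectral triples, Lett. Math. Phys. 110 (2020), 835--884.

\bibitem{Connes} A. Connes, \emph{Noncommutative Geometry}, Academic Press, 1994.

\bibitem{FMR} A. Flamant, B. Mesland and A. Rennie, Comparison of Levi-Civita connections in noncommutative geometry, arXiv:2505.18692.

\bibitem{FGR} J. Fr\"ohlich, O. Grandjean and A. Recknagel, Supersymmetric quantum theory and non-commutative geometry, Comm. Math. Phys. 203 (1999), 119--184.

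\bibitem{Iosifidis} D. Iosifidis, On a torsion/curvature analogue of dual connections and statistical manifolds, arXiv:2303.13259.

\bibitem{MR} B. Mesland and A. Rennie, Existence and uniqueness of the Levi-Civita connection on noncommutative differential forms, arXiv:2403.13735.

\bibitem{Nielsen} F. Nielsen, An elementary introduction to information geometry, arXiv:1808.08271.

\bibitem{Rosenberg} J. Rosenberg, Levi-Civita's theorem for noncommutative tori, SIGMA 9 (2013), 071.

\end{thebibliography}

\end{document}
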